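\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\sol}{\operatorname{sol}}
\newcommand{\first}{\operatorname{first}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\rect}{\mathfrak r}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The exact cost of compiling a constraint language}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Knowledge compilation asks for succinct and usable representations of the solutions of a constraint system. Berkholz, Mengel and Wilhelm showed that, for every finite constraint language, circuits in decomposable negation normal form (DNNFs) have either polynomial or exponential worst-case size. They proved a second dichotomy for structured DNNFs.

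We refine both dichotomies to exact growth rates. Every constraint language has a computable integer $q$ such that all instances with $n$ variables and treewidth $t$ can be compiled into DNNFs of size $O(q^tn)$, while some instances of size $O(t^2\log t)$ need DNNFs of size $q^t/3$. A second integer $q^*$ is the exact base for structured DNNFs. The lower bounds are unconditional.

The polynomial cases are $q=1$ and $q^*=1$. We show that $q=1$ if and only if the language has a conservative Pixley polymorphism, and that $q^*=1$ if and only if, in addition, the congruences of every subset of the domain form a chain. In these cases we construct in linear time a free, respectively ordered, decision diagram with at most $d(n-1)+1$ decision nodes, where $d$ is the domain size. This bound is optimal. Testing either condition is complete for logarithmic space.
\end{abstract}

\tableofcontents

\section{Introduction}

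In \emph{knowledge compilation}, the solution set of a constraint system is translated once into a data structure that then answers many queries quickly~\cite{DM02}. Common targets are ordered and free decision diagrams (ODDs and FDDs), and the more succinct circuits in decomposable negation normal form (DNNFs)~\cite{Darwiche01}, with or without the restriction of being structured~\cite{PD08}. The cost of compilation depends on which relations the constraints may use, that is, on the \emph{constraint language} $\Gamma$.

Berkholz, Mengel and Wilhelm~\cite{BMW} determined when this cost is polynomial. If $\Gamma$ is \emph{strongly blockwise decomposable}, instances with $n$ variables over a domain of size $d$ have FDDs with $2d^{2d+1}n$ nodes. Otherwise some instances $I$ need DNNFs of size $2^{\Omega(\|I\|)}$. A uniform version of the property separates ODDs of size $n^{\log d+1}$ from exponential structured DNNFs. These theorems do not distinguish among the hard languages. Dynamic programming compiles every instance of treewidth $t$ into size $O(d^tn)$, and one would like to know, for each $\Gamma$, how far the base $d$ can be lowered.

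We determine the optimal base for every language. It is an integer $q(\Gamma)$, the largest number of values admitting a gadget that we call a \emph{connector}. We construct DNNFs of size $O(q(\Gamma)^tn)$ in time $q(\Gamma)^t\|I\|^{O(1)}$, and we prove a lower bound of $q(\Gamma)^t/3$ for instances of size polynomial in $t$. For structured DNNFs the optimal base is an integer $q^*(\Gamma)$ defined by a weaker kind of connector. The two dichotomies of~\cite{BMW} are the distinctions between base $1$ and base at least $2$.

We also settle the polynomial cases. The authors of~\cite{BMW} asked for a simpler combinatorial description of these languages, a description by polymorphisms, a simpler test, and the exact complexity of testing. We show that strong blockwise decomposability is equivalent to having a conservative Pixley polymorphism, and to all solution sets being read-once. The uniform version adds a chain condition on congruences. Both properties reduce to undirected connectivity and are $\mathsf L$-complete. Finally, we replace both size bounds above by the optimal bound $d(n-1)+1$, reached in linear time. The algorithm remains polynomial when $\Gamma$ is part of the input.

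\subparagraph*{Further related work.}
Amarilli et al.~\cite{ACMS20} proved DNNF lower bounds of the form $2^{\Omega(t)}$ for monotone CNFs of bounded degree and arity. The closest exact result that we know is due to Focke, Marx and Rz\k{a}\.zewski~\cite{FMR}. They found the optimal base for counting list homomorphisms to a fixed graph, assuming the counting version of the Strong Exponential Time Hypothesis. We treat relations of all arities and need no hypothesis, but our lower bounds concern circuit size only. Our hard instances consist of $t$ variables with small components attached, a shape studied by Esmer et al.~\cite{EFMR}. We analyse them with the rectangle method of Bova et al.~\cite{BCMS16}, as does~\cite{BMW}.

Our main algorithm propagates sets along walks, as in the work of Barto and Kozik~\cite{BK14}, and contracts modules in the sense of Birnbaum and Esary~\cite{BE65}. Conservative majority and conservative Mal'tsev polymorphisms were known to be detectable in polynomial time~\cite{BCHKW13,Carbonnel16}. The nesting of congruence classes and the largest proper congruence in Lemma~\ref{lem:cong} appear, for conservative minority algebras, in the work of Bodirsky and Moorhead~\cite{BM25}.

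\subparagraph*{Outline of the paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:conn} defines connectors and states the main theorems. Section~\ref{sec:prop} constructs connectors and relates them to polymorphisms. The algorithms are in Section~\ref{sec:alg} and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:dec} deals with computing the two bases, and Section~\ref{sec:concl} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\subparagraph*{Instances and lists.}
We fix a domain $D$ with $d\ge2$ elements and a finite set $\Gamma$ of relations over $D$. A \emph{$\Gamma$-instance} $I$ has a set $X$ of $n$ variables and a set of constraints, each of which applies a relation from $\Gamma$ to a tuple of variables. Its size $\|I\|$ is the number of variables and constraints. Its \emph{treewidth} is that of the graph on $X$ joining variables that share a constraint. Unless stated otherwise, hidden constants depend on $\Gamma$.

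A \emph{relation on $Y$} is a set of maps $Y\to D$, and we view constraints in this way. We write $\pi_VP$ for a projection of $P$. A \emph{selection} such as $P|_{y\in C}$ restricts the values of one or more individual variables. Given \emph{lists} $L_y\subseteq D$, the set $\sol(I,L)$ consists of the solutions $s$ with $s(y)\in L_y$ for all $y$. A relation is \emph{definable} if it is a projection of $\sol(J,L)$ for some $\Gamma$-instance $J$ and lists $L$. Definable relations are closed under conjunction, projection and selection.

\subparagraph*{Splits.}
A partition $(V,W)$ of $Y$, or just the set $V$, \emph{splits} $P$ if $P=\pi_VP\times\pi_WP$. We then call $P$ a \emph{rectangle} for $(V,W)$. We apply a partition to a relation on fewer variables by restricting it. We use the following facts freely.
\begin{itemize}
\item A partition that splits $P$ splits all selections and projections of $P$.
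\item A partition that splits several relations splits their conjunction.
\item The sets that split $P$ are closed under complement and union.
\end{itemize}
For $P\ne\emptyset$, the minimal nonempty sets that split $P$ therefore partition $Y$. They are the \emph{factors} of $P$. Two variables in the same factor are \emph{entangled}. A variable that is constant on $P$ is a factor by itself.

A binary relation is \emph{rectangular} if it is a union of \emph{blocks} $A_i\times B_i$ with pairwise disjoint $A_i$ and pairwise disjoint $B_i$. Equivalently, if it contains three corners of a $2\times2$ product, it contains the fourth.

\subparagraph*{DNNF.}
A circuit has inputs $x\mapsto a$, $\cup$-gates and binary $\times$-gates. Its size is the number of gates and wires. A \emph{proof tree} arises by unfolding the circuit from its output, keeping both children of each $\times$-gate and one child of each $\cup$-gate. The circuit accepts the assignments that agree with all inputs of some proof tree. It is a \emph{DNNF} if no variable occurs below both children of a $\times$-gate. A DNNF is \emph{structured} if there is a binary tree with leaves $X$, its \emph{v-tree}, such that the variables below each gate are the leaves below some node. The empty relation is represented by a constant.

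The circuits we construct are \emph{exact}: every gate occurs in a proof tree, and every proof tree has exactly one input for each variable. Exact circuits are DNNFs, since a variable below both children of a $\times$-gate would occur twice in some proof tree. We select in an exact circuit by deleting inputs, and then all gates that lie in no proof tree. We project by \emph{erasing} inputs, that is, replacing them by the empty assignment and removing the gates with no variable below. Neither operation increases the size, and a structured circuit stays structured by the restricted v-tree. A \emph{read-once formula} is a tree-shaped exact circuit whose inputs have distinct labels. It has size $O(dn)$.

We recall the standard dynamic programming construction, see e.g.~\cite{DeM07}.

\begin{lemma}\label{lem:dp}
Given a tree decomposition of width $t$ and lists of size at most $k$, an exact structured DNNF of size $O(k^{t+1}n)$ for $\sol(I,L)$ can be built in time $k^{t+1}\|I\|^{O(1)}$. Its v-tree does not depend on the lists, and each solution has a single proof tree.
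\end{lemma}
\begin{proof}
The decomposition gives a rooted forest on $X$ and, for each $v$, a set $N_v$ of at most $t$ proper ancestors, with two properties. First, $N_u\subseteq N_v\cup\{v\}$ for all children $u$ of $v$. Second, each constraint can be assigned to one of its variables $v$ so that all its variables lie in $N_v\cup\{v\}$. For every assignment $\beta$ to $N_v$ within the lists, let
\[
g_{v,\beta}=\bigcup_a\Big((v\mapsto a)\times\prod_{u\text{ child of }v}g_{u,(\beta,a)|_{N_u}}\Big).
\]
Here $a$ ranges over the values in $L_v$ that, together with $\beta$, satisfy the constraints assigned to $v$. The output is the product of the gates of the roots. Form all products in a fixed order, and delete the gates that lie in no proof tree.
\end{proof}

\subparagraph*{Decision diagrams.}
A decision diagram is an acyclic graph with one source, an accepting and a rejecting sink, and decision nodes. Each decision node tests a variable and has one outgoing edge for each value. It is an \emph{FDD} if no path tests a variable twice, and an \emph{ODD} if all paths follow a common variable order. FDDs translate into DNNFs, and ODDs into structured DNNFs, with polynomial overhead.

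\subparagraph*{Polymorphisms.}
A \emph{polymorphism} of $\Gamma$ is an operation on $D$ that preserves each relation of $\Gamma$ when applied coordinatewise. It is \emph{conservative} if it always returns one of its arguments. Conservative polymorphisms preserve all definable relations. A \emph{Pixley operation} satisfies
\[
p(a,a,b)=p(b,a,a)=p(b,a,b)=b\qquad\text{for all }a,b\in D.
\]
A \emph{congruence} of $A\subseteq D$ is an equivalence relation on $A$ that is preserved by all conservative polymorphisms of $\Gamma$. It is \emph{proper} if it has at least two classes.

\subparagraph*{The known dichotomies.}
A relation is \emph{blockwise decomposable} if, for any two of its variables $x,y$, its projection to $x,y$ is rectangular and its selection to each block is split by a partition separating $x$ from $y$. It is \emph{uniformly} so if, for each pair $x,y$, one partition serves for all blocks. The language $\Gamma$ is \emph{strongly (uniformly) blockwise decomposable} if all relations that are primitive positive definable over $\Gamma$ have the respective property. We use these notions only through the following result.

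\begin{theorem}[\cite{BMW}]\label{thm:bmw}
If $\Gamma$ is strongly blockwise decomposable, its instances have FDDs of polynomial size. Otherwise some family of instances needs DNNFs of size $2^{\Omega(\|I\|)}$. The same holds for strong uniform blockwise decomposability, ODDs and structured DNNFs.
\end{theorem}

\section{Connectors}\label{sec:conn}

A variable is expensive if it can take many values independently of another variable, and yet every cut between the two has to distinguish these values. The following definition makes this precise.

\begin{definition}[Connector]
Let $A\subseteq D$ with $|A|\ge2$. Let $R$ be a definable relation with two distinguished variables $x\ne w$, its \emph{ends}, such that $A\times A\subseteq\pi_{x,w}R$. For distinct $a,b\in A$ and for $\beta\in D$, put
\[
R_{ab}=R|_{x\in\{a,b\},\,w\in A},\qquad R_\beta=R|_{x=\beta}.
\]
A partition of the variables is \emph{sharp} if it splits none of the relations $R_{ab}$.
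\begin{itemize}
\item $R$ is a \emph{connector} for $A$ if every partition that separates the ends is sharp.
\item $R$ is a \emph{weak connector} for $A$ if every partition that separates the ends and splits all $R_\beta$ is sharp.
\end{itemize}
We let $q(\Gamma)$ and $q^*(\Gamma)$ be the largest size of a set with a connector and with a weak connector, respectively. The value is $1$ if there is no such set.
\end{definition}

Clearly $1\le q(\Gamma)\le q^*(\Gamma)\le d$. If a (weak) connector is a projection of $\sol(J,L)$, then $\sol(J,L)$ is itself a (weak) connector, because splits pass to projections.

\begin{example}
For $d\ge3$, the relation $x\ne z\land z\ne w$ is a connector for $D$. So $q=q^*=d$ for graph colouring.
\end{example}

\begin{example}\label{ex:gap}
Let $D$ be the disjoint union of $A$ and $B$, where $|A|\ge|B|\ge2$. Let $\Gamma$ consist of
\[
S=\{(a,a):a\in A\}\cup B^2\qquad\text{and}\qquad S'=A^2\cup\{(b,b):b\in B\}.
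\]
Then $S(x,z)\land S'(z,z')\land S(z',w)$ is a weak connector for $A$. Indeed, $R_{ab}$ entangles $x$ with $z$ and $z'$ with $w$, and $R_\beta$ entangles $z$ with $z'$ for $\beta\in B$. No constraint mixes $A$ with $B$, so $q^*=|A|$. On the other hand, $\Gamma$ passes the triple test below, so $q=1$ by Theorem~\ref{thm:fdd}. For $d=4$ this is the separating example of~\cite{BMW}.
\end{example}

Our first two theorems say that $q$ and $q^*$ are the exact bases.

\begin{theorem}\label{thm:dnnf}
Let $q=q(\Gamma)$.
\begin{enumerate}
\item Given a $\Gamma$-instance $I$, possibly with lists, and a tree decomposition of width $t$, a DNNF of size $O(q^tn)$ can be constructed in time $q^t\|I\|^{O(1)}$.
\item For all large $t$, some $\Gamma$-instance of treewidth at most $t$ and size $O(t^2\log t)$ needs DNNFs of size $q^t/3$. For each fixed $0<\varepsilon<1$ and all large $t$, some $\Gamma$-instance of treewidth at most $t$ and size $O(t)$ needs DNNFs of size $(q-\varepsilon)^t$.
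\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:sdnnf}
Both parts of Theorem~\ref{thm:dnnf} hold for structured DNNFs with $q=q^*(\Gamma)$, where the size bound in part~1 becomes $O(q^tn^2)$.
\end{theorem}

To describe the languages of base $1$, let $\Gamma_2$ be the set of projections of relations in $\Gamma$ to ordered pairs of distinct coordinates. Call $\Gamma$ \emph{regular} if every member of $\Gamma_2$ is rectangular and every member of $\Gamma$ is the conjunction of its projections to at most two coordinates.

For regular $\Gamma$ and $k\in\{3,4\}$, we define a graph $G_k$ on the $k$-tuples of distinct elements of $D$. Suppose that $(a_1,a_1'),\dots,(a_k,a_k')$ lie in some $S\in\Gamma_2$, with distinct $a_i$. Grouping the indices according to the blocks of $S$ gives a partition of $\{1,\dots,k\}$, which we call a \emph{pattern} of $(a_1,\dots,a_k)$. If this partition is discrete, then $(a_1,\dots,a_k)$ and $(a_1',\dots,a_k')$ are adjacent in $G_k$. The graph is undirected, since $\Gamma_2$ is closed under converse. A component has a pattern if one of its tuples does.

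\begin{definition}
$\Gamma$ passes the \emph{triple test} if it is regular and no component of $G_3$ has both patterns $12|3$ and $1|23$. It passes the \emph{quadruple test} if, in addition, no component of $G_4$ has both patterns $12|3|4$ and $1|2|34$.
\end{definition}

\begin{theorem}\label{thm:fdd}
The following are equivalent.
\begin{enumerate}
\item $q(\Gamma)=1$.
\item $\Gamma$ passes the triple test.
\item $\Gamma$ has a conservative Pixley polymorphism.
\item Every satisfiable $\Gamma$-instance has a read-once formula.
\item $\Gamma$ is strongly blockwise decomposable.
\end{enumerate}
In this case, an FDD with at most $d(n-1)+1$ decision nodes can be constructed in time $O(d^3(n+m))$. Here $m$ is the number of constraints after each is replaced by its projections to at most two variables, and the hidden constant is absolute.
\end{theorem}

\begin{theorem}\label{thm:odd}
The following are equivalent.
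\begin{enumerate}
\item $q^*(\Gamma)=1$.
\item $\Gamma$ passes the quadruple test.
\item $\Gamma$ has a conservative Pixley polymorphism, and the congruences of every $A\subseteq D$ form a chain under inclusion.
\item $\Gamma$ is strongly uniformly blockwise decomposable.
\end{enumerate}
In this case, an ODD with the size and time bounds of Theorem~\ref{thm:fdd} can be constructed.
\end{theorem}

The bound $d(n-1)+1$ is optimal. In an FDD for $x_1=\dots=x_n$, each of the $d$ accepting paths tests all variables. Two of them share no decision node but the source, since crossing over at such a node would accept a nonconstant assignment.

\begin{theorem}\label{thm:meta}
The numbers $q(\Gamma)$ and $q^*(\Gamma)$ are computable from $\Gamma$. If $D$ and the tuples of the relations are listed in the input, then deciding $q(\Gamma)=1$ and deciding $q^*(\Gamma)=1$ are both $\mathsf L$-complete under $\mathsf{NC}^1$ reductions.
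\end{theorem}

\section{Properties of Connectors}\label{sec:prop}

\subsection{Basic Constructions}

\begin{lemma}\label{lem:parallel}
Let $|A|\ge2$. Suppose that for all distinct $a,b\in A$ there is a definable relation $R^{ab}$ with $\pi_{x,w}R^{ab}=A\times A$ such that $x$ and $w$ are entangled in $R^{ab}|_{x\in\{a,b\}}$. Then $A$ has a connector.
\end{lemma}
\begin{proof}
Let $R$ be the conjunction of the $R^{ab}$, sharing only $x$ and $w$. Then $R_{ab}$ has $R^{ab}|_{x\in\{a,b\}}$ as a projection.
\end{proof}

\begin{lemma}\label{lem:double}
Let $x,y$ be entangled in a definable relation $P$ with $\pi_xP=\{a,b\}$. If $(a,c),(b,c)\in\pi_{x,y}P$ for some $c$, then $\{a,b\}$ has a connector.
\end{lemma}
\begin{proof}
Conjoin two copies of $P$ that share only $y$, and take the copies of $x$ as ends. The ends take all values in $\{a,b\}^2$. The conjunction projects onto both copies of $P$, so each end is entangled with $y$.
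\end{proof}

Let $P$ be a nonempty relation on $Y$. Two values in $\pi_yP$ are \emph{twins} if they are extended in $P$ by the same assignments to $Y\setminus\{y\}$. We call $y$ a \emph{cut variable} if some partition of $Y\setminus\{y\}$ into two nonempty sets splits $P|_{y=\gamma}$ for every $\gamma$ (with $y$ on either side). The \emph{components} of $P$ are those of the graph in which two members of $P$ are adjacent if they agree on some variable.

\begin{lemma}\label{lem:biconnected}
Let $P$ be a definable relation on at least three variables, without distinct twins and without a cut variable. Then $|\pi_xK|\le q^*(\Gamma)$ for every component $K$ and every variable $x$.
\end{lemma}
\begin{proof}
Let $A=\pi_xK$ with $|A|\ge2$. We will choose variables $y_0=x,y_1,\dots,y_{\ell+1}=x$ of $P$, with consecutive ones distinct. Let $R$ consist of the sequences $(s_0,\dots,s_\ell)\in P^{\ell+1}$ with $s_{i-1}(y_i)=s_i(y_i)$ for $1\le i\le\ell$. This is a conjunction of copies of $P$. Its ends are $y_0$ in the first copy and $y_{\ell+1}$ in the last.

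For $\beta\in\pi_xP$, let $\Sigma_i(\beta)$ be the projection of $R_\beta$ to copy $i$. Thus $\Sigma_0(\beta)=P|_{x=\beta}$, and $\Sigma_i(\beta)$ consists of the members of $P$ that agree on $y_i$ with a member of $\Sigma_{i-1}(\beta)$. These sets increase with $i$, and for each $i$ they cover $P$. Moreover, $\Sigma_i(\beta)$ is \emph{closed at $y_i$}: it contains every member of $P$ that agrees on $y_i$ with one of its members.

Let $Z_i$ be the set of variables that are nonconstant on some $\Sigma_i(\beta)$. We have $Z_0\ne\emptyset$, since otherwise $x$ would be a cut variable. We always choose $y_{i+1}\in Z_i\setminus\{y_i\}$, and as long as possible we do so in a way that enlarges some $\Sigma_i(\beta)$.

When this is no longer possible, all $\Sigma_i(\beta)$ are closed at all variables of $Z_i$. Fix $y\in Z_i$. Each $P|_{y=\gamma}$ lies in some $\Sigma_i(\beta)$, so the variables outside $Z_i$ are constant on it. If $Z_i=\{y\}$, then two values of $y$ on the same $\Sigma_i(\beta)$ are twins. If $2\le|Z_i|<|Y|$, then $y$ is a cut variable. Hence $Z_i=Y$, and each $\Sigma_i(\beta)$ is a component. One or two more choices lead to $y_{\ell+1}=x$. Now if the first end takes a value in $A$, the other end ranges exactly over $A$.

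Consider a partition that separates the ends and splits all $R_\beta$. It separates $y_i$ from $y_{i+1}$ in some copy $i$. It splits all $\Sigma_i(\beta)$, and hence all $P|_{y_i=\gamma}$. As $y_i$ is not a cut variable, $y_i$ is alone on its side of this copy. So all values of $y_i$ on $\Sigma_i(\beta)$ are twins, that is, $y_i$ is constant on each $\Sigma_i(\beta)$. For $i\ge1$ this contradicts $y_i\in Z_{i-1}$. Therefore $i=0$. The projection of $R_{ab}$ to copy $0$ is $P|_{x\in\{a,b\}}$, which $\{x\}$ does not split, because $a$ and $b$ are not twins. So the partition is sharp, and $R$ is a weak connector for $A$.
\end{proof}

\subsection{The Relation to Polymorphisms}

\begin{lemma}\label{lem:fail}
If $\Gamma$ fails the triple test, then $q(\Gamma)\ge2$. If it fails the quadruple test, then $q^*(\Gamma)\ge2$.
\end{lemma}
\begin{proof}
Suppose first that a definable binary relation contains $(a,c)$, $(b,c)$ and $(a,c')$, but not $(b,c')$. Then Lemma~\ref{lem:double} applies to its selection to $x\in\{a,b\}$. So we may assume that all definable binary relations are rectangular.

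Suppose next that $R\in\Gamma$ is not the conjunction of its projections to at most two coordinates. Then there are a set $Y$ of at least three coordinates and an assignment $\alpha\notin\pi_YR$ whose proper restrictions all extend to members of $R$. For each $y\in Y$, some $\alpha^y\in\pi_YR$ differs from $\alpha$ exactly at $y$. Take distinct $x,y,z\in Y$, and let $P$ be the selection of $\pi_YR$ to $x\in\{\alpha(x),\alpha^x(x)\}$. If $(V,W)$ split $P$ with $x\in V$ and $y\in W$, then $P$ would contain $\alpha^y|_V\cup\alpha^x|_W=\alpha$. So $x$ and $y$ are entangled. As $\alpha^x$ and $\alpha^z$ agree at $y$, Lemma~\ref{lem:double} applies.

So let $\Gamma$ be regular. For an edge of $G_k$, selecting the entries of the two tuples in $S$ gives a definable bijection that matches their $i$-th entries. For a pattern of a tuple, choosing one partner in each block gives a definable function on its entries, whose fibres form the pattern. Thus a path in $G_3$ between the patterns $12|3$ and $1|23$ yields a definable relation $\{(u,v),(u,v'),(u',v')\}$ with $u\ne u'$ and $v\ne v'$. This relation is not rectangular, which proves the first claim.

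Likewise, a path in $G_4$ between the patterns $12|3|4$ and $1|2|34$ yields a definable relation on three variables with exactly four members:
\[
(x,z,y)\in\{(u,e_1,c),\ (u,e_2,c'),\ (a,e_3,v),\ (b,e_4,v)\}.
\]
Here $u,a,b$ are distinct, the $e_i$ are distinct, and $c,c',v$ are distinct. Let $R$ be its conjunction with a copy on the variables $(w,z',y)$. Then $\{a,b\}^2\subseteq\pi_{x,w}R$. The relation $R_{ab}$ entangles $x$ with $z$ and $z'$ with $w$, while $R_u$ entangles $z$ with $z'$. So $R$ is a weak connector for $\{a,b\}$.
\end{proof}

\begin{lemma}\label{lem:pixley}
If $\Gamma$ passes the triple test, it has a conservative Pixley polymorphism.
\end{lemma}
\begin{proof}
Let $p(a,b,c)=c$ if $a=b$, or if $(a,b,c)$ is a vertex of $G_3$ whose component has the pattern $12|3$. Otherwise let $p(a,b,c)=a$. This is a conservative Pixley operation. By regularity, it suffices to check that it preserves each $S\in\Gamma_2$. Take $(a,a'),(b,b'),(c,c')\in S$.
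\begin{itemize}
\item If the first and third pair share a block, the result lies in that block.
\item If only the first two share a block, then $a=b$ or $(a,b,c)$ has the pattern $12|3$. So $p(a,b,c)=c$, and likewise $p(a',b',c')=c'$.
\item If only the last two share a block, then $a\ne b$, and either $b=c$ or $(a,b,c)$ has the pattern $1|23$. By the test, $p(a,b,c)=a$, and likewise $p(a',b',c')=a'$.
\item If the three blocks are distinct, the two triples are adjacent in $G_3$. So $p$ picks the same position in both.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:cong}
Let $\Gamma$ have a conservative Pixley polymorphism $p$.
\begin{enumerate}
\item Every definable relation is the conjunction of its projections to at most two variables, and these binary projections are rectangular.
\item Any two classes of congruences of $A$ are disjoint or nested.
\item Every $A$ with $|A|\ge2$ has a largest proper congruence $\mu_A$.
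\item Let $S\subsetneq A\times A'$ be definable, with projections $A$ and $A'$. Then $S$ induces a bijection between the classes of $\mu_A$ and those of $\mu_{A'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The operation $p(x,p(x,y,z),z)$ is a majority operation. A relation preserved by a majority operation is the conjunction of its projections to at most two variables~\cite{BP75}. Applying $p$ to $(a,c),(b,c),(b,c')$ gives $(a,c')$, which shows rectangularity.

(2) Suppose that classes $B$ and $B'$ have elements $a\in B\setminus B'$, $b\in B\cap B'$ and $c\in B'\setminus B$. Modulo the first congruence, $p(a,b,c)$ equals $p(b,b,c)=c$, so it is not in $B$. Modulo the second, it equals $p(a,b,b)=a$, so it is not in $B'$. This contradicts conservativity.

(3) Equality is a proper congruence. By (2), the union of two proper congruences is an equivalence relation, each of whose classes is a class of one of them. It equals their composition, so it is again a proper congruence.

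(4) The relation $S$ has at least two blocks. They induce a proper congruence of $A$, which is therefore contained in $\mu_A$. Hence transporting $\mu_A$ along $S$ gives an equivalence relation on $A'$ with equally many classes. It is a composition of $S$, $\mu_A$ and the converse of $S$, so it is a proper congruence and lies in $\mu_{A'}$. The same holds with the sides exchanged, which gives the bijection.
\end{proof}

\begin{lemma}\label{lem:chain}
If $\Gamma$ passes the quadruple test, the congruences of every $A\subseteq D$ form a chain.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pixley} we may use Lemma~\ref{lem:cong}. Suppose that two congruences of $A$ are incomparable. By Lemma~\ref{lem:cong}(2), some nontrivial class of the first is a union of several classes of the second, and vice versa. These two classes are disjoint. So there are distinct $a_1,\dots,a_4$ on which the congruences restrict to congruences of shape $12|3|4$ and $1|2|34$. Let $K$ be the component of $(a_1,\dots,a_4)$ in $G_4$. Edges give definable bijections, so the entries of every tuple in $K$ carry congruences of both shapes.

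Every pattern of a tuple is also a congruence of its entries. By Lemma~\ref{lem:cong}(2), a pattern of $K$ that separates $3$ from $4$ is therefore discrete or equal to $12|3|4$.

Assume that $K$ does not have the pattern $12|3|4$. Define $f(u_1,\dots,u_4)=u_3$ for tuples in $K$, and $f(u_1,\dots,u_4)=u_4$ for all others. Consider four pairs in some $S\in\Gamma_2$. The operation $f$ picks the same position on both sides unless exactly one of the two tuples lies in $K$. In that case the pairs do not lie in four distinct blocks, so the third and fourth share a block. Hence $f$ preserves $S$, and it is a conservative polymorphism.

But $f(a_1,a_2,a_3,a_4)=a_3$ and $f(a_1,a_1,a_3,a_4)=a_4$, which violates the congruence of shape $12|3|4$. So $K$ has this pattern. By symmetry it also has $1|2|34$, and the test fails.
\end{proof}

\section{Algorithms}\label{sec:alg}

\subsection{Construction of DNNFs}

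Let $q=q(\Gamma)$. We reduce all lists to size $q$ and then apply Lemma~\ref{lem:dp}. In this subsection, constraints may be any definable relations of arity at most the largest arity in $\Gamma$. An instance with nonempty lists is \emph{normal} if it is connected, and every constraint has a single factor and projects onto the list of each of its variables.

A \emph{walk} $W$ in a normal instance is a sequence $z_0,c_1,z_1,\dots,c_\ell,z_\ell$, where $z_{i-1}\ne z_i$ are variables of the constraint $c_i$. We write $-W$ for the reversed walk. For nonempty $C\subseteq L_{z_0}$, put
\[
C^0=C,\qquad C^i=\pi_{z_i}\big(c_i|_{z_{i-1}\in C^{i-1}}\big),\qquad C+W=C^\ell .
\]
By normality, $L_{z_0}+W=L_{z_\ell}$ and $C\subseteq C+W-W$.

The walk is \emph{tight for $C$} if $z_{i-1}$ and $z_i$ are entangled in $c_i|_{z_{i-1}\in C^{i-1}}$ for all $i$. Every walk is tight for $L_{z_0}$. If $W$ is tight for $C$, then $-W$ is tight for $C+W$. Indeed, on the way back the set at $z_i$ contains $C^i$, so the relation to be tested has $c_i|_{z_{i-1}\in C^{i-1}}$ as a selection.

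\begin{lemma}\label{lem:reduce}
Given a normal instance with $|L_x|>q$, one can find in polynomial time either a list value that occurs in no solution, or a set $Z\ni x$ and nonempty sets $C_z\subsetneq L_z$ for $z\in Z$ with the following properties. Every solution $s$ has $s(z)\in C_z$ for all $z\in Z$ or for none. Moreover, one of the following holds:
\begin{enumerate}
\item[(a)] $Z=X$;
\item[(b)] all $C_z$ have at least two elements, and $Z$ splits every constraint after selecting $z\in C_z$ for all its variables $z\in Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
We consider two kinds of \emph{start} $C_0\subseteq L_x$. If $C_0$ is a singleton, all walks are admissible. If it has two elements, only tight walks are. For each start, choose $C$ maximal under inclusion among the sets $C_0+W$, where $W$ is an admissible closed walk at $x$. This search, like those below, is a reachability problem on the at most $2^dn$ pairs of a variable and a set.

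Suppose that $C=L_x$ for every start. For $\alpha\in L_x$, let $W_\alpha$ be a closed walk with $\{\alpha\}+W_\alpha=L_x$. Let $U$ be the concatenation of all the walks $W_\alpha-W_\alpha$. Each of these pieces can only enlarge a set, so $U$ takes every nonempty subset of $L_x$ to $L_x$.

For distinct $a,b\in L_x$, take a closed walk that is tight for $\{a,b\}$ and takes it to $L_x$, and append $U$. The result is still tight. Unfold it into a path, using a fresh copy of the constraint at each step, so that consecutive copies share only the variable $z_i$. The ends of this path take exactly the values $L_x\times L_x$. After selecting $\{a,b\}$ at the first end, its solutions project onto $c_i|_{z_{i-1}\in C^{i-1}}$ in the $i$-th copy. So the ends are entangled. By Lemma~\ref{lem:parallel}, $L_x$ has a connector, contrary to $|L_x|>q$.

So fix a start with $C\ne L_x$. Let $W$ be a walk from $x$ to $z$ that is admissible for $C$. Then $W-W$ is admissible too, and maximality gives $C+W-W=C$. Hence $C+W\ne L_z$, and every solution $s$ satisfies
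\[
s(x)\in C\iff s(z)\in C+W .
\]
If two admissible walks to the same $z$ give different sets, the values in their symmetric difference occur in no solution. Otherwise let $Z$ be the set of variables reached, and let $C_z$ be the set obtained at $z$.

For a singleton start, $Z=X$ by connectedness. For a two-element start, $|C_z|\ge2$, since entangled variables are nonconstant. Let $c$ be a constraint containing $z\in Z$. The factor of $z$ in $c|_{z\in C_z}$ lies in $Z$, because a tight walk to $z$ can be extended to each of its other variables. This factor still splits $c$ after the further selections. The union of these factors consists of all variables of $c$ in $Z$, which gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dnnf}, part 1]
The algorithm is recursive. It restricts the constraints to the lists and deletes unsupported values until nothing changes, and it fails if a list becomes empty. It then replaces each constraint by its projections to its factors. If the instance is now disconnected, it is divided into two independent parts, and the product of their circuits is returned.

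Otherwise the instance is normal. If all lists have size at most $q$, we use Lemma~\ref{lem:dp}. This is possible because all steps only pass to subgraphs of the original graph. If not, we apply Lemma~\ref{lem:reduce}. A value that occurs in no solution is deleted, and we start over. In case~(a), we return the union of the circuits for the lists $C_z$ and for the lists $L_z\setminus C_z$.

In case~(b), form the \emph{inner instance} on $Z$ with lists $C_z$. Its constraints are the projections to $Z$ of the selected constraints. The solutions with $s(x)\in C_x$ are the product of the inner solutions and some relation on $X\setminus Z$. We compile the inner instance first. If it has no solution, we continue with the lists $L_z\setminus C_z$.

Otherwise we fix an inner solution $\tau$. We compile the \emph{outer instance}, which is the current instance with the lists $(L_z\setminus C_z)\cup\{\tau(z)\}$ for $z\in Z$. Each outer solution either avoids all $C_z$ or agrees with $\tau$ on $Z$. We obtain all solutions by replacing $\tau$ with arbitrary inner solutions. So in the outer circuit we replace the input $x\mapsto\tau(x)$, if present, by the inner circuit, and we erase the inputs $z\mapsto\tau(z)$ for $z\in Z\setminus\{x\}$. Every proof tree again has exactly one input per variable. The result is therefore an exact circuit, and its size is at most the sum of the two sizes.

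It remains to bound the recursion. At a branching, a variable with $j$ values either goes to only one of the two calls, or goes to both with $j_1,j_2<j$ values, where $j_1+j_2\le j+1$. By induction, it occurs in at most $\max(1,2j-2)\le2d$ leaves of the recursion tree. So there are at most $2dn$ leaves, and their circuits have total size $O(dq^{t+1}n)$. Each branching adds $O(1)$ gates and wires, and at most $dn$ values are deleted between branchings. The size and time bounds follow.
\end{proof}

All steps preserve the property that each solution has a single proof tree. So the circuit also allows us to count solutions in time $q^t\|I\|^{O(1)}$.

\subsection{Construction of Structured DNNFs}

\begin{proof}[Proof of Theorem~\ref{thm:sdnnf}, part 1]
Let $q=q^*(\Gamma)$, and let $R\ne\emptyset$ be the solution set. We may assume $n\ge2$.

\emph{Decomposition.} We maintain a family of \emph{pieces} $B\subseteq X$, each with at least two variables, starting with the single piece $X$. The incidence graph of pieces and variables is a tree, and $R$ is the conjunction of the $\pi_BR$. If some $\pi_BR$ has a cut variable $y$ with partition $(V,W)$, we replace $B$ by $V\cup\{y\}$ and $W\cup\{y\}$. We end with fewer than $n$ pieces, none of which has a cut variable.

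For a piece $B$ and $y\in B$, let $X_y$ be the set of variables in the component of $y$ when $B$ is removed from the tree. These sets partition $X$, and
\begin{equation}\label{eq:pieces}
R=\pi_BR\land\bigwedge_{y\in B}\pi_{X_y}R .
\end{equation}

\emph{One piece.} If $|B|=2$, then $P=\pi_BR$ has a structured DNNF of constant size. Otherwise, select one value from each twin class of each variable of $P$, and call the result $P^\circ$. Membership in $P$ depends only on twin classes. Hence $P^\circ$ has no distinct twins and no cut variable. By Lemma~\ref{lem:biconnected}, each component $K$ of $P^\circ$ uses at most $q$ values per variable.

For $y\in B$ and $\gamma\in\pi_yK$, fix $\tau_{y,\gamma}\in\pi_{X_y}R$ with value $\gamma$ at $y$. Give each $z\in X_y$ the list $\{\tau_{y,\gamma}(z):\gamma\in\pi_yK\}$. These lists have size at most $q$. By~\eqref{eq:pieces}, the solutions within these lists project exactly onto $K$. So Lemma~\ref{lem:dp}, followed by projection, gives a structured DNNF for $K$ of size $O(q^tn)$, whose v-tree does not depend on $K$. Take the union over the at most $d$ components, and replace each input by the union of its twins. This gives a structured DNNF for $P$ of size $O(q^tn)$.

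\emph{Assembly.} Root the incidence tree at a variable $x_0$. For a piece $B$ with parent $y$ and for $\gamma\in\pi_yR$, select $y=\gamma$ in its circuit and project $y$ away. The resulting circuits $O_{B,\gamma}$ share a v-tree on $B\setminus\{y\}$. Working upwards, define
\[
g_{z,\gamma}=(z\mapsto\gamma)\times\prod_{B\text{ child of }z}O_{B,\gamma},
\]
and use $g_{z,\gamma}$ in place of the input $z\mapsto\gamma$ in the circuits of the parent piece of $z$. By induction, $g_{z,\gamma}$ represents the projection of $R|_{z=\gamma}$ to $z$ and its descendants. So $\bigcup_\gamma g_{x_0,\gamma}$ represents $R$. The same substitutions in the v-trees give a v-tree for this circuit. Its size is $O(q^tn^2)$.

\emph{Running time.} By Theorem~\ref{thm:dnnf} and $q(\Gamma)\le q$, satisfiability with lists is decidable in time $q^t\|I\|^{O(1)}$. Polynomially many such queries give the assignments $\tau_{y,\gamma}$ and all projections of bounded arity of a selection of $R$. They also give its factors, since a set splits a solution set exactly if it splits its projection to the variables of each constraint.

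This suffices for the remaining steps. By~\eqref{eq:pieces}, a set $V\subseteq B\setminus\{y\}$ splits $P|_{y=\gamma}$ exactly if $\bigcup_{z\in V}X_z$ splits $R|_{y=\gamma}$. So we find cut variables by merging those sets $X_z$ that meet a common factor of some $R|_{y=\gamma}$. Values $a,b$ of $y$ are twins exactly if $X_y$ splits $R|_{y\in\{a,b\}}$. The components of $P^\circ$ are determined by its binary projections.
\end{proof}

\subsection{Linear Time Construction of FDDs and ODDs}

In this subsection, $\Gamma$ has a conservative Pixley polymorphism, and hidden constants are absolute. The algorithms do not need to know the polymorphism. By Lemma~\ref{lem:cong}(1), we may assume that the instance consists of lists and $m$ binary constraints.

\begin{lemma}\label{lem:readonce}
In time $O(d^3(n+m))$ one can construct a read-once formula for the instance or find that it is unsatisfiable.
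\end{lemma}
\begin{proof}
Delete unsupported values until nothing changes, and fail if a list becomes empty. Drop all constraints that are the full product of their two lists. Return the product of the formulas for the connected components $Z$ of the remaining instance, failing if one of them fails. For a single variable, the formula is the union of its inputs.

For $|Z|\ge2$, take a spanning tree of constraints. Consider the graph on the pairs $(z,a)$ with $z\in Z$ and $a\in L_z$ whose edges are the pairs allowed by the tree constraints. Each of its components contains a value for every variable, and each solution lies in a single component. We recurse on $Z$ with the lists given by each component, and return the union of the calls that do not fail. Each pair goes to only one call, so the formula is read-once.

By Lemma~\ref{lem:cong}(4), the tree constraints match the classes of the congruences $\mu_{L_z}$ bijectively. As a tree has no cycles, each component contains values from just one class at each variable. So all lists shrink strictly. The lists of a variable in the various calls are thus distinct, and nested or disjoint. Hence each variable, and each constraint, takes part in fewer than $2d$ calls. A call takes time $O(d^2)$ per variable and constraint, using a standard arc consistency algorithm~\cite{MH86}.
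\end{proof}

We remove gates with one child and merge each $\times$-gate into a $\times$-parent, allowing larger fan-in. Write $X_g$ for the set of variables below the gate $g$.

\begin{lemma}\label{lem:diagram}
A read-once formula can be turned in time $O(d^2n)$ into an FDD with at most $d(n-1)+1$ decision nodes. Given a variable order in which all sets $X_g$ are intervals, the result is an ODD.
\end{lemma}
\begin{proof}
Fix an order, and let $\first(g)$ be the least variable of $X_g$. Sort the children of each $\times$-gate by this variable. Create a decision node $N_g$, testing $\first(g)$, for the root and for each child $g$ of a $\times$-gate other than the first child.

Let $\nxt(g)$ be the accepting sink if $g$ is the root. Let it be $N_h$ if $g$ is a child of a $\times$-gate with next sibling $h$. In all other cases, let it be the value of $\nxt$ at the parent of $g$. The \emph{routine} of a gate $g$ tests $x=\first(g)$. On value $a$, it continues at $\nxt(x\mapsto a)$ if the input $x\mapsto a$ lies below $g$, and it rejects otherwise. The node $N_g$ carries out the routine of $g$.

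We claim that, starting with this routine, we test each variable of $X_g$ at most once, and then reach $\nxt(g)$ if $g$ accepts and reject otherwise. This is clear for inputs. At a $\cup$-gate, all children have the same variables, and the value of $x$ singles out at most one child, whose routine is then followed. At a $\times$-gate, the routines of the children run one after another. So we get an FDD. If the sets $X_g$ are intervals, the same induction shows that variables are tested in increasing order.

Suppose that $N_g$ and $N_h$ both test $x$. Then $h$ is not below $g$, since the path from $g$ to an input for $x$ uses only first children at $\times$-gates. So $g$ and $h$ have different inputs for $x$ below them. Thus at most $d$ nodes test $x$, and only the root tests the least variable.
\end{proof}

\begin{lemma}\label{lem:laminar}
If the congruences of every $A\subseteq D$ form a chain, then any two sets $X_g$ are disjoint or nested.
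\end{lemma}
\begin{proof}
It suffices to consider $\cup$-gates, since a $\times$-gate has the variables of its parent or is the root. Suppose that $x\in X_g\cap X_h$, $y\in X_g\setminus X_h$ and $z\in X_h\setminus X_g$. Let $R$ be the solution set. The blocks of $\pi_{x,y}R$ and $\pi_{x,z}R$ induce congruences $\theta_y$ and $\theta_z$ of $\pi_xR$.

Take inputs $x\mapsto a$ and $x\mapsto b$ below different children of $g$. The values $a$ and $b$ have no common partner at $y$, because each input for $y$ lies below at most one of these children. They have a common partner at $z$, because the part of a proof tree below $g$ can be exchanged. So $\theta_z\not\subseteq\theta_y$. The gate $h$ gives $\theta_y\not\subseteq\theta_z$, a contradiction.
\end{proof}

Each variable lies below fewer than $d$ of the $\cup$-gates, so their sets $X_g$ have total size at most $dn$. In the situation of Lemma~\ref{lem:laminar}, we can therefore build their inclusion forest in time $O(dn)$. A depth-first traversal gives an order in which all $X_g$ are intervals.

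\section{Lower Bounds}\label{sec:lower}

We use the connection between DNNFs and rectangles due to Bova et al.~\cite{BCMS16}, in the form given in~\cite[Section~6]{BMW}.

\begin{lemma}[\cite{BCMS16,BMW}]\label{lem:cover}
Let $Y$ be a set of at least three variables. A relation with a DNNF of size $s$ is a union of at most $s$ rectangles, each for a partition with at least $|Y|/3$ variables of $Y$ on either side. If the DNNF is structured, one partition serves for all rectangles.
\end{lemma}

\subsection{Rectangles Are Small}

Let $|A|=q\ge2$, and let $R=\sol(J,L)$ be a connector or weak connector for $A$. Let $H$ be a bipartite graph between $t$ \emph{hubs} and $N$ \emph{centres}, in which centres have degree at most $k$.

The $\Gamma$-instance $I_H$ has a variable for each hub and each centre. For each edge $e$ it has a copy $J_e$ of $J$, with end $x$ at the hub, end $w$ at the centre, and all other variables private. The lists are not part of $I_H$. For large $t$, its treewidth is at most $t$: use one bag for each centre together with all hubs, and one bag for each $J_e$.

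We draw a random solution as follows. Give all hubs and centres independent uniform values in $A$. Then give each $J_e$ an independent uniform member of $R$ with these values at its ends. Put $\delta=1/(q|R|)$. For a partition of the variables of $I_H$, call an edge $e$ \emph{sharp} if the partition induced on $J_e$ is sharp.

\begin{lemma}\label{lem:measure}
Let $\rect\subseteq\sol(I_H)$ be a rectangle for a partition, and let $E$ be a set of hubs that each have at least $r$ sharp edges. Then the random solution lies in $\rect$ with probability at most
\[
\left(\frac{1+q(1-\delta)^{r/(2k)}}{q}\right)^{|E|}.
\]
\end{lemma}
\begin{proof}
Let $\rect_e\subseteq R$ be the projection of $\rect$ to $J_e$, restricted to the lists $L$. For $\alpha\in A$, put $\Sigma_\alpha=R|_{x=\alpha,\,w\in A}$. If $e$ is sharp, then $\Sigma_\alpha\subseteq\rect_e$ for at most one $\alpha$. Otherwise some $R_{ab}=\Sigma_a\cup\Sigma_b$ would be a selection of the rectangle $\rect_e$.

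For each hub $i\in E$, let $\alpha_i$ be a value for which this inclusion holds at the largest number of its sharp edges. For every other value, the inclusion fails at $r/2$ or more of these edges.

Condition on the hub values, and suppose that $j$ hubs $i\in E$ have a value other than $\alpha_i$. Then at least $jr/2$ edges $e$ have $\Sigma_\alpha\not\subseteq\rect_e$, where $\alpha$ is the value of the hub of $e$. These edges meet at least $jr/(2k)$ centres. Pick one such edge at each of these centres. Each receives a member of $R\setminus\rect_e$ with probability at least $\delta$, independently of the others. So the conditional probability of lying in $\rect$ is at most $(1-\delta)^{jr/(2k)}$. Averaging over the hub values gives the bound.
\end{proof}

\subsection{Lower Bounds for DNNF and Structured DNNF}

\begin{proof}[Proof of part 2 in Theorems~\ref{thm:dnnf} and~\ref{thm:sdnnf}]
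The case $q=1$ is trivial. Otherwise, take a connector for the first theorem and a weak connector for the second. Put $\lambda=d\lceil t\log_2q\rceil$. Our graphs will have $N\ge12\lambda$ centres. Apply Lemma~\ref{lem:cover} to $I_H$, with $Y$ the set of centres.

Given a partition, call a centre \emph{good} if all its edges to hubs on the other side are sharp. With a connector, every centre is good.

With a weak connector and a structured DNNF, there is a single partition. Suppose that at least $\lambda$ centres are not good. Each of them has an edge $e$ at which some $R_\beta$ is not split. Thus there are $s,s'\in R_\beta$ such that taking $s$ on one side and $s'$ on the other gives an assignment outside $R_\beta$. This assignment respects the lists and has $x=\beta$, so it violates a constraint of $J_e$.

One value $\beta$ serves for at least $\lceil t\log_2q\rceil$ of these centres. Set all hubs to $\beta$. At each of these centres, use either its $s$ on all its edges or its $s'$ on all its edges. At all other centres, use a fixed member of $R_\beta$. This gives at least $q^t$ solutions, no two of which lie in a common rectangle. So the circuit has size at least $q^t$, and we are done.

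In all remaining cases, each partition in the cover has at least $N/3-\lambda\ge N/4$ good centres on either side. We now choose $H$.

\emph{Complete graphs.} Let $H$ be complete bipartite, with $N=\Theta(t\log t)$ so large that $q(1-\delta)^{N/(8t)}\le1/t$. Every hub has at least $N/4$ sharp edges. By Lemma~\ref{lem:measure} with $k=t$, each rectangle has probability at most $(1+1/t)^tq^{-t}<3q^{-t}$. So there are at least $q^t/3$ rectangles, and $\|I_H\|=O(t^2\log t)$.

\emph{Sparse graphs.} Fix a small $\eta>0$, and put $k=\lceil12/\eta\rceil$. Let each of $t$ centres choose $k$ hubs independently at random. Consider the event that some $t/8$ or more centres are all nonadjacent to some set of more than $\eta t$ hubs. Its probability is at most $4^t(1-\eta)^{kt/8}<1$. Fix a graph in which this does not happen.

Replace each centre by $M$ copies, where the constant $M$ is so large that $q(1-\delta)^{M/(16k)}\le\eta$ and $N=Mt\ge12\lambda$. Any set of $N/4$ centres contains at least $M/8$ copies of each of at least $t/8$ original centres. So all but $\eta t$ hubs have at least $M/8$ neighbours in it. Apply this to the good centres on both sides. Then at least $(1-2\eta)t$ hubs have $M/8$ or more sharp edges. By Lemma~\ref{lem:measure}, the number of rectangles is at least
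\[
\big(q/(1+\eta)\big)^{(1-2\eta)t},
\]
which exceeds $(q-\varepsilon)^t$ for small $\eta$. Here $\|I_H\|=O(t)$.
\end{proof}

We can now close both cycles of equivalences.

\begin{proof}[Proof of Theorem~\ref{thm:fdd}]
The implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ are Lemmas~\ref{lem:fail}, \ref{lem:pixley} and~\ref{lem:readonce}. Read-once formulas are DNNFs of linear size, so $(4)\Rightarrow(5)$ by Theorem~\ref{thm:bmw}. By the same theorem, (5) gives DNNFs of polynomial size, which forces $q(\Gamma)=1$ by Theorem~\ref{thm:dnnf}. Lemmas~\ref{lem:readonce} and~\ref{lem:diagram} construct the FDD.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Lemma~\ref{lem:fail} gives $(1)\Rightarrow(2)$, and Lemmas~\ref{lem:pixley} and~\ref{lem:chain} give $(2)\Rightarrow(3)$. Under (3), Lemmas~\ref{lem:readonce}--\ref{lem:laminar} construct the ODD, so (4) holds by Theorem~\ref{thm:bmw}. Finally, (4) gives structured DNNFs of polynomial size, which forces $q^*(\Gamma)=1$ by Theorem~\ref{thm:sdnnf}.
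\end{proof}

\section{Decidability}\label{sec:dec}

This section proves Theorem~\ref{thm:meta}.

\subsection{Computing the Two Bases}

The next lemma shows that $q(\Gamma)$ and $q^*(\Gamma)$ can be found by exhaustive search.

\begin{lemma}
If $A$ has a (weak) connector, it has one defined by a $\Gamma$-instance with lists and $2^{O(d^2)}$ constraints. The hidden constant is absolute.
\end{lemma}
\begin{proof}
Let $R=\sol(J,L)$ be the given (weak) connector, and put $T=\pi_{x,w}R$. Fix distinct $a,b\in A$. Let $\mathcal M$ consist of $R_{ab}$ and, in the weak case, all nonempty $R_\beta$. No partition separating the ends splits all members of $\mathcal M$. Each $Q\in\mathcal M$ equals $\sol(J,L^Q)$, where $L^Q_z=\pi_zQ$. Every constraint restricted to $L^Q$ projects onto these lists, and $L^Q_x\times L^Q_w\subseteq T$.

Join two variables if, for some $Q\in\mathcal M$, they are entangled in some constraint restricted to $L^Q$. The connected component of $x$ in this graph splits all these restricted constraints, and hence all $Q$. So it contains $w$. Take a path $x=z_0,\dots,z_\ell=w$ with witnessing constraints $c_1,\dots,c_\ell$. Unfold it into an instance $J_{ab}$, in which consecutive copies of the $c_i$ share only $z_i$. All variables inherit the lists $L$ and $L^Q$.

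Label $z_i$ by these lists and by the relation between $z_0$ and $z_i$ that the first $i$ constraints define with the lists $L$. If two labels are equal, cut out the part between them. This leaves the relation between the ends unchanged, and that relation contains $T$. We may therefore assume $\ell\le2^{O(d^2)}$.

Let $R'$ be the conjunction of all $\sol(J_{ab},L)$, sharing only the ends. Then $T\subseteq\pi_{x,w}R'$. Consider a partition separating the ends, and fix $a,b$. In $J_{ab}$, it separates some $z_{i-1}$ from $z_i$. These are entangled in $c_i$ restricted to some $L^Q$.

Each member of this restricted constraint extends along the path to a member of $\sol(J_{ab},L^Q)$. Its end values lie in $T$, so it extends further to a member of $R'$. Hence the restricted constraint is a selection of a projection of $R'_{ab}$ or $R'_\beta$, whichever corresponds to $Q$. So the partition does not split that relation, and $R'$ is a (weak) connector for $A$.
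\end{proof}

\subsection{Recognizing the Polynomial Cases}

By Theorems~\ref{thm:fdd} and~\ref{thm:odd}, it remains to show that the two tests are $\mathsf L$-complete.

\subparagraph*{Membership.}
Rectangularity can be checked in logarithmic space. A relation $R$ differs from the conjunction of its projections to at most two coordinates exactly if there are $s\in R$, a position $i$ and a value $a$ with the following property: $(s_1,\dots,s_{i-1},a)$ satisfies all these projections on the first $i$ coordinates, but is not a prefix of a member of $R$. This can also be checked in logarithmic space.

The graphs $G_3$ and $G_4$ have at most $d^4$ vertices, and their edges and patterns are computable in logarithmic space. Undirected connectivity is in $\mathsf L$~\cite{Reingold08}, and so are both tests.

\subparagraph*{Hardness.}
Undirected connectivity is $\mathsf L$-hard under $\mathsf{NC}^1$ reductions~\cite{CM87}, and so is its complement. Given a graph $G$ with vertices $u_0\ne u_1$, let $D=V(G)\times\{1,2,3\}$. For each edge $uv$, let $\Gamma$ contain the bijection $\{((u,i),(v,i)):i=1,2,3\}$. Add the equivalence relation of shape $12|3$ on $\{u_0\}\times\{1,2,3\}$, and the one of shape $1|23$ on $\{u_1\}\times\{1,2,3\}$.

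This language is regular. No quadruple has a pattern, since each relation has only three elements on either side. So the two tests agree. Edges of $G_3$ follow the edges of $G$ and keep the second coordinates. Nondiscrete patterns occur only over $u_0$ and $u_1$, and each triple has at most one. Hence the tests fail exactly if $u_0$ and $u_1$ are connected in $G$. \qed

\section{Conclusion}\label{sec:concl}

For every finite constraint language, the worst-case size of DNNFs and of structured DNNFs is determined, up to a factor polynomial in the instance size, by an integer raised to the treewidth. Example~\ref{ex:gap} shows that the two integers can be as far apart as $1$ and $d-2$. The languages of base $1$ are described by polymorphisms, can be recognized in logarithmic space, and compile in linear time into decision diagrams of optimal worst-case size.

We leave three questions open. What are the exact bases for FDDs and ODDs as functions of the pathwidth? Our substitution of inner circuits does not preserve these formats. Can the factor $n^2$ in Theorem~\ref{thm:sdnnf} be reduced to $n$? And how hard is it to compute $q(\Gamma)$ and $q^*(\Gamma)$ when they exceed $1$?

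\end{document}
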